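# Optimal series expansions of Gaussian vectors: existence and exact constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luschgy and Pagès showed that the series expansions of a Gaussian vector are the Parseval frames of its reproducing kernel Hilbert space. They also found a rate-optimal expansion for stationary processes that have both a convex covariance and a power-law spectral density. We prove that every Gaussian vector in a separable Banach space has an orthonormal expansion whose error, at every truncation level, is at most four times that of any Parseval frame. We then show that either of the two hypotheses on stationary processes suffices alone for a rate-optimal trigonometric expansion. Under the spectral hypothesis we determine the exact asymptotic constant of the optimal uniform error, in every dimension, and attain it with a single expansion.

## 1. Introduction

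Let $X$ be a centered Gaussian vector in a real separable Banach space $E$, with reproducing kernel Hilbert space $H$. Let $\xi_1,\xi_2,\dots$ be independent standard normal variables. A sequence $f=(f_j)$ in $E$ is *admissible* if $\sum\xi_jf_j$ converges almost surely and has the law of $X$. Finite sequences are padded with zeros. For $n\ge0$ put
$$r_n(f)=\mathbb E\Big\|\sum_{j>n}\xi_jf_j\Big\|,\qquad \ell_n=\ell_n(X)=\inf_{f\text{ admissible}}r_n(f).$$
The numbers $\ell_n$ decrease to $0$. An admissible sequence is *rate optimal* if $r_n(f)=O(\ell_n)$. Spaces of continuous functions always carry the supremum norm.

### Previous results

Luschgy and Pagès [LP, Theorem 1] proved that $f$ is admissible if and only if it is a Parseval frame of $H$. They then studied a continuous stationary process on $[0,T]$ with covariance $\gamma(s-t)$, and the sequence
$$\sqrt{\beta_0},\qquad \sqrt{\beta_j}\cos(\pi jt/T),\quad\sqrt{\beta_j}\sin(\pi jt/T)\qquad(j=1,2,\dots),\tag{1}$$
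where $\beta_0=\frac1T\int_0^T\gamma$ and $\beta_j=\frac2T\int_0^T\gamma(t)\cos(\pi jt/T)\,dt$. Their Theorems 3 and 4 show that (1) is rate optimal, with $\ell_n\asymp n^{-(\delta-1)/2}\sqrt{\log n}$, under two hypotheses:

* $\gamma$ is convex, positive and integrable on $(0,\infty)$;
* the spectral density is square integrable and satisfies $p(x)\sim cx^{-\delta}$, with $1<\delta\le2$.

The best related results that I know are the following.

* **General vectors.** Adding nearly optimal subspaces of dimensions $1,2,4,\dots$ gives an expansion with $r_{4n}\le2\ell_n$. This device is standard; see [KU, Corollary 3.31] for its use with widths. It yields rate optimality only under a regularity condition such as $\ell_n=O(\ell_{2n})$.
* **Orders of magnitude.** The order of $\ell_n$ is known for Brownian motion [M], fractional Brownian motions and sheets [KL], and Lévy's fractional fields [AL].
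* **Convex covariances.** Ndaoud [N, Section 4] bounds the error of (1) under a power bound on $\gamma'$. He leaves optimality for this class to further research.
* **Nonconvex covariances.** Bachmayr, Cohen and Migliorati [BCM] construct trigonometric expansions by periodic continuation. They assume two-sided bounds on $p$ and integrability of derivatives of $\gamma$ at infinity. Their construction gives the optimal order for Matérn fields, for example. Nonharmonic orthogonal expansions come from Krein–de Branges theory [DZ, D], with rates worked out in examples.
* **Exact constants.** In $L^2$ these follow from eigenvalue asymptotics. In the uniform norm they are known for approximation from point values [R, HPS]. I know of no determination of the constant for $\ell_n$ in the uniform norm, even for Brownian motion.

### New results

**Theorem 1.** *For every centered Gaussian vector in a separable Banach space, $H$ has an orthonormal basis $e$ such that*
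$$r_n(e)\le4\,\ell_n\qquad\text{for all }n\ge0.$$

Thus rate-optimal expansions always exist, with no regularity assumption and no loss in the index.

The next theorem removes the spectral hypothesis from [LP]. It also answers Ndaoud's question for his stationary class.

**Theorem 2.** *Let $X$ be a continuous centered Gaussian process on $[0,T]$ with covariance $\gamma(|s-t|)$. Suppose that $\gamma$ is convex and nonincreasing on $[0,T]$ and that $\int_0^T\gamma\ge0$. Put $w(h)=\mathbb E\sup_{|s-t|\le h}|X_s-X_t|$. Then the sequence $f$ in (1) is admissible, and*
$$c\,w(T/n)\le\ell_n\le r_n(f)\le9\,w(T/n)\qquad(n\ge1),$$
*where $c>0$ is an absolute constant.*

Now we drop convexity instead. Let $\mu$ be a symmetric measure on $\mathbb R^d$, and let $W$ be the Hermitian Gaussian noise with control measure $\mu$. Consider either of the fields
$$X_t=\int e^{it\cdot x}\,W(dx),\qquad X_t=\int(e^{it\cdot x}-1)\,W(dx).\tag{2}$$
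The first is stationary and requires $\mu$ to be finite. The second has stationary increments and requires $\int\min(1,|x|^2)\,d\mu<\infty$. Here $|\cdot|$ is any norm on $\mathbb R^d$, and $\kappa$ denotes the volume of its unit ball. We assume:

**(H)** Outside a bounded set, $\mu$ has a density $p$ with $p(x)\sim g(|x|)$ as $|x|\to\infty$, where $g$ is regularly varying of index $-\delta<-d$.

Write $\tau(R)=\mu(|x|>R)$.

**Theorem 3.** *Assume (H). Let $I\subset\mathbb R^d$ be any compact set of positive volume, and put $R_n=2\pi\big(n/(\kappa\operatorname{vol}I)\big)^{1/d}$. Then, in $C(I)$,*
$$\ell_n\sim\sqrt{2\,\tau(R_n)\log n}.$$
*Moreover, $H$ has an orthonormal basis $e$ with $r_n(e)\sim\ell_n$.*

**Theorem 4.** *Suppose in addition that $d=1$, $I=[0,T]$ and $X$ is stationary. Then there are weights $b_j>0$ and frequencies $0\le\omega_1<\omega_2<\cdots$, with $\omega_j\sim2\pi j/T$, such that the nonzero functions among*
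$$\sqrt{b_j}\cos\omega_jt,\quad\sqrt{b_j}\sin\omega_jt\qquad(j=1,2,\dots)\tag{3}$$
*form an orthonormal basis $e$ of $H$ with $r_n(e)\sim\ell_n$.*

**Corollary 5.** *In the setting of Theorem 4, let $P\ge T$. Any admissible sequence $f$ of the form $\sqrt{\beta_0}$, $\sqrt{\beta_j}\cos(2\pi jt/P)$, $\sqrt{\beta_j}\sin(2\pi jt/P)$, ordered by frequency, satisfies*
$$r_n(f)\sim(P/T)^{(\delta-1)/2}\,\ell_n.$$

In particular, (3) improves on the expansion (1) of [LP] by the exact factor $2^{(\delta-1)/2}$.

**Examples.** The fractional Ornstein–Uhlenbeck process has covariance $e^{-\alpha|s-t|^\rho}$. Its spectral density satisfies $p(x)\sim\pi^{-1}\alpha\Gamma(1+\rho)\sin(\pi\rho/2)|x|^{-1-\rho}$. For every $0<\rho<2$ we obtain
$$\ell_n\sim2\sqrt{\frac{\alpha\,\Gamma(\rho)\sin(\pi\rho/2)}{\pi}}\;\Big(\frac{T}{\pi n}\Big)^{\rho/2}\sqrt{\log n}.$$
The same formula with $\alpha=1/2$ holds for fractional Brownian motion of Hurst index $\rho/2$. For Brownian motion on $[0,1]$ it reads
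$$\ell_n\sim\frac{\sqrt2}{\pi}\sqrt{\frac{\log n}{n}}.$$

## 2. Preliminaries

We use Potter's bounds and the uniform convergence theorem for regularly varying functions [BGT]. We also use the following standard Gaussian facts [AT, BLM].

**(G1)** (Sudakov–Fernique.) Put $\mathfrak m(y)=\mathbb E\max_{i\le\lceil y\rceil}\xi_i$. If $Y_1,\dots,Y_{\lceil y\rceil}$ are centered and jointly Gaussian, and $\mathbb E(Y_i-Y_j)^2\ge2s^2$ for $i\ne j$, then $\mathbb E\max Y_i\ge s\,\mathfrak m(y)$. Also $\mathfrak m(y)\sim\sqrt{2\log y}$, and $\mathfrak m(y)\ge c\sqrt{\log y}$ for $y\ge2$.

**(G2)** (Concentration.) If each of $F_1,\dots,F_m$ is the supremum of a bounded centered Gaussian process with variances at most $s^2$, then $\mathbb E\max F_i\le\max\mathbb EF_i+s\sqrt{2\log m}$.

**(G3)** (Dudley.) Let $\theta>0$. A centered Gaussian process on $[0,1]^d$ with $\mathbb EY_t^2\le s^2$ and $\mathbb E(Y_t-Y_u)^2\le s^2|t-u|^\theta$ has a continuous version. It satisfies $\mathbb E\|Y\|\le Cs$, with $C$ independent of $Y$ and $s$.

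Finally, suppose $X$ is a continuous Gaussian process on a compact metric space. Continuous functions $f_j$ are admissible for $X$ as soon as $\sum f_j(s)f_j(t)=\mathbb EX_sX_t$ for all $s,t$ [LP, Corollary 1].

### Conditioning

Let $\mathcal G_X$ be the closure of $\{\langle u,X\rangle:u\in E^*\}$ in $L^2(\mathbb P)$. The map $\eta\mapsto\mathbb E[\eta X]$ is an isometry of $\mathcal G_X$ onto $H$.

Let $\mathcal G\supset\mathcal G_X$ be any separable Hilbert space of centered Gaussian variables. For a closed subspace $M\subset\mathcal G$ with orthonormal basis $(\eta_i)$, put
$$X_M=\mathbb E[X\mid M]=\sum_i\eta_i\,\mathbb E[\eta_iX],\qquad\phi(M)=\mathbb E\|X_M\|.$$
The series converges almost surely and in $L^1$, by martingale convergence. Jensen's inequality and the triangle inequality give
$$\phi(M)\le\phi(N)\ \text{ if }M\subset N,\qquad\phi(M\oplus N)\le\phi(M)+\phi(N)\ \text{ if }M\perp N.\tag{4}$$
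Conditioning on $V^\perp$ gives, for finite sums,
$$\phi(V^\perp)\le\mathbb E\Big\|X-\sum\eta_iy_i\Big\|\qquad(\eta_i\in V,\ y_i\in E).\tag{5}$$

The next lemma is essentially standard; compare [KL].

**Lemma 6.**

(a) *Let $V_1\subset V_2\subset\cdots$ be finite-dimensional subspaces of $\mathcal G$ with $\phi(V_k^\perp)\to0$. Then $H$ has an orthonormal basis $e$ with $r_n(e)\le\phi(V_k^\perp)$ whenever $n\ge\dim V_k$.*

(b) *For every admissible $f$ there is an orthonormal basis $e$ with $r_n(e)\le r_n(f)$ for all $n$. Moreover, $\ell_n=\inf\{\phi(V^\perp):V\subset\mathcal G,\ \dim V\le n\}$.*

(c) *If $X=X'+X''$ with independent centered Gaussian summands, then $\ell_n(X')\le\ell_n(X)$. If $\eta\in\mathcal G$ and $y\in E$, then $\ell_{n+1}(X+\eta y)\le\ell_n(X)$.*

*Proof.* (a) Let $V_k'$ be the orthogonal projection of $V_k$ onto $\mathcal G_X$. Its complement in $\mathcal G_X$ is $N_k=\mathcal G_X\cap V_k^\perp$. By (4), $\phi(\bigcap N_k)=0$, so $\bigcap N_k=\{0\}$. Hence $\mathcal G_X$ has an orthonormal basis $(\eta_j)$ such that each $V_k'$ is spanned by an initial segment. Take $e_j=\mathbb E[\eta_jX]$ and use (4).

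(b) For the first claim, apply (a) to $\sum\xi_jf_j$ with $V_k=\operatorname{span}(\xi_1,\dots,\xi_k)$. For an orthonormal basis, $r_n(e)$ has the form $\phi(V^\perp)$ with $\dim V\le n$, so $\ell_n$ is at least the infimum. For the converse, apply (a) to a chain that starts with $V$ and has dense union.

(c) Take $\mathcal G=\mathcal G_{X'}\oplus\mathcal G_{X''}$ and $\dim V\le n$. The space $M=\mathcal G_{X'}\cap V^\perp$ has codimension at most $n$ in $\mathcal G_{X'}$, and $X_M=X'_M$. So $\ell_n(X')\le\phi(M)\le\phi(V^\perp)$. For the second claim, adjoin $\eta$ to $V$. ∎

## 3. Proof of Theorem 1

The standard construction doubles the dimension of the retained subspace. We instead double the permitted error, and build the discarded subspaces starting from the smallest error. Doubling a cost is a familiar device in online algorithms [CK]. Throughout this section $\mathcal G=\mathcal G_X$.

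**Step 1: finitely many indices.** Fix $N\ge1$ and put $a_n=\ell_n+1/N$ for $0\le n\le N$. By Lemma 6(b), there are closed subspaces $L_n$ with $\operatorname{codim}L_n\le n$ and $\phi(L_n)\le a_n$.

For each $k\ge0$ with $2^ka_N\le a_0$, let $n_k$ be the least $n$ such that $a_n<2^{k+1}a_N$. Define
$$M_{-1}=\{0\},\qquad M_k=M_{k-1}\oplus\big(L_{n_k}\cap M_{k-1}^\perp\big).$$
The codimension of $M_k$ in $\mathcal G$ equals that of $L_{n_k}\cap M_{k-1}^\perp$ in $M_{k-1}^\perp$. It is therefore at most $n_k$. By (4),
$$\phi(M_k)\le\sum_{i=0}^k\phi(L_{n_i})<2^{k+2}a_N.$$

The spaces $M_k^\perp$ form a finite chain of finite-dimensional spaces. Choose an orthonormal basis $(\eta_j^N)_j$ of $\mathcal G$ such that each of them is spanned by an initial segment. Put $e_j^N=\mathbb E[\eta_j^NX]$.

Given $n\le N$, choose $k$ with $2^ka_N\le a_n<2^{k+1}a_N$. Then $n\ge n_k$, so $\eta_j^N\in M_k$ for all $j>n$. Therefore
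$$\mathbb E\Big\|X-\sum_{j\le n}\eta_j^Ne_j^N\Big\|\le\phi(M_k)\le4(\ell_n+1/N).\tag{6}$$

**Step 2: the limit.** Pass to a subsequence of $N$ along which $\eta_j^N$ converges weakly to some $\eta_j$, for every $j$. Put $V_n=\operatorname{span}(\eta_1,\dots,\eta_n)$.

Let $M\subset V_n^\perp$ be finite-dimensional, with orthogonal projection $P_M$. Conditioning (6) on $M$ gives
$$\mathbb E\Big\|X_M-\sum_{j\le n}(P_M\eta_j^N)\,e_j^N\Big\|\le4(\ell_n+1/N).$$
For $j\le n$ we have $P_M\eta_j^N\to0$ in norm, while $\|e_j^N\|\le(\mathbb E\|X\|^2)^{1/2}$. Hence $\phi(M)\le4\ell_n$.

Letting $M$ increase to $V_n^\perp$ gives $\phi(V_n^\perp)\le4\ell_n$. Since $\ell_n\to0$, Lemma 6(a) finishes the proof. ∎

**Remark.** I do not know whether $4$ is the best constant, but it cannot be replaced by $1$. Let $X$ be standard Gaussian in $\mathbb R^3$, with norm $\frac32(y_1^2+y_2^2)^{1/2}+|y_3|$. An orthonormal basis has $r_2=\ell_2$ only if $e_3=\pm(0,0,1)$. In that case $r_1=\frac52\sqrt{2/\pi}>\frac32\sqrt{\pi/2}\ge\ell_1$. By Lemma 6(b), frames do no better.

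## 4. A lower bound

The following estimate is used in both Theorem 2 and Theorem 3.

**Lemma 7.** *Let $Z$ be a continuous centered Gaussian process on a compact metric space with a Borel probability measure $\lambda$. Suppose that $\mathbb EZ_t^2=a$ for all $t$, and that*
$$\mathbb E\Big(\int\psi Z\,d\lambda\Big)^2\le b\int\psi^2\,d\lambda\qquad(\psi\in L^2(\lambda)).$$
*If $\sigma:=a-nb>0$ and $0<\varepsilon<\frac12$, then*
$$\ell_n(Z)\ge\sqrt{(1-2\varepsilon)\sigma}\;\;\mathfrak m\Big(\frac{\varepsilon^3\sigma^3}{a^2b}\Big).$$

*Proof.* By duality,
$$\int(\mathbb E\eta Z_t)^2\,d\lambda(t)\le b\,\mathbb E\eta^2\qquad(\eta\in L^2(\mathbb P)).\tag{7}$$
Let $\dim V\le n$, and put $Y=Z_{V^\perp}$ and $k(s,t)=\mathbb EY_sY_t=\mathbb EY_sZ_t$. Clearly $k(t,t)\le a$. Applying (7) to an orthonormal basis of $V$, and then to $\eta=Y_s$, gives
$$\int k(t,t)\,d\lambda(t)\ge\sigma,\qquad\int k(s,t)^2\,d\lambda(t)\le ab.$$
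So the set $D=\{t:k(t,t)\ge(1-\varepsilon)\sigma\}$ has measure at least $\varepsilon\sigma/a$. Each set $B_s=\{t:k(s,t)>\varepsilon\sigma\}$ has measure at most $ab/(\varepsilon\sigma)^2$.

We can therefore choose points $t_i\in D\setminus\bigcup_{j<i}B_{t_j}$ successively, as long as $i-1<\varepsilon^3\sigma^3/(a^2b)$. They satisfy $\mathbb E(Y_{t_i}-Y_{t_j})^2\ge2(1-2\varepsilon)\sigma$ for $i\ne j$. Apply (G1) and Lemma 6(b). ∎

## 5. Proof of Theorem 2

**Upper bound.** Admissibility follows as in [LP]. We have $\beta_0\ge0$ by assumption. Since $-\gamma'$ is nonnegative and nonincreasing,
$$\beta_j=\frac2{\pi j}\int_0^T(-\gamma'(t))\sin(\pi jt/T)\,dt\ge0\qquad(j\ge1).$$
The even $2T$-periodic extension of $\gamma$ is continuous and has nonnegative Fourier coefficients. By Fejér's theorem they are summable.

The random series built from (1) therefore defines a stationary process $Z$ on $\mathbb R$. On every interval of length $T$, this process has the law of $X$, up to translation. So $Z$ has a continuous version, and (1) is admissible for it on every compact interval.

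Let $\bar Z_t$ be the average of $Z$ over $[t-T/n,t+T/n]$. In $Z-\bar Z$, the terms of frequency $\pi j/T$ are multiplied by
$$1-\frac{\sin(\pi j/n)}{\pi j/n}.$$
All terms after the first $n$ have $j\ge n/2$, and for these the multiplier is at least $1-2/\pi>1/3$. The contraction principle gives
$$r_n(f)\le3\,\mathbb E\sup_{[0,T]}|Z-\bar Z|\le9\,w(T/n).$$
The last step adds the moduli of continuity of $Z$ on $[-T,0]$, $[0,T]$ and $[T,2T]$.

**Lower bound.** The function $v(u)=2(\gamma(0)-\gamma(u))$ is concave and nondecreasing, with $v(0)=0$. We may assume $v\not\equiv0$. Put $m=2048n$ and $h=T/m$. Divide $[0,T]$ into intervals $J_1,\dots,J_m$ of length $h$.

For $t_1\le t_2\le t_3\le t_4$, concavity gives
$$2\operatorname{Cov}(X_{t_2}-X_{t_1},X_{t_4}-X_{t_3})=v(t_4-t_1)+v(t_3-t_2)-v(t_3-t_1)-v(t_4-t_2)\le0.$$
When $t_2=t_3$, monotonicity shows that this expression is at least $-v(t_2-t_1)$.

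Consider an increment over an interval of length at most $h$. It follows that its absolute covariances with any family of nonoverlapping increments to its right sum to at most $v(h)/2$. The same holds on its left. Bounding row sums, we obtain:

$(\ast)$ If one increment is chosen inside each $J_k$, their covariance matrix has operator norm at most $2v(h)$.

First apply Lemma 7 to the vector $\Delta$ of increments over the full intervals $J_k$. Use the uniform measure, $a=v(h)$, $b=2a/m$ and $\varepsilon=1/4$. Then $\sigma\ge a/2$ and $\varepsilon^3\sigma^3/(a^2b)\ge2n$. Since $\Delta$ is the image of $X$ under an operator of norm at most $2$, we have $\ell_n(\Delta)\le2\ell_n(X)$. Hence
$$\sqrt{v(h)\log(2n)}\le C\,\ell_n.\tag{8}$$

Next, write $\operatorname{osc}_k$ for the oscillation on $J_k$. By $(\ast)$ and duality, every function $F(t)=\mathbb E\eta X_t$ satisfies
$$\sum_k(\operatorname{osc}_kF)^2\le2v(h)\,\mathbb E\eta^2.$$
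Let $\dim V\le n$. Applying this inequality to each realization of $X_V$ gives $\mathbb E\sum_k(\operatorname{osc}_kX_V)^2\le2nv(h)$.

Now average the inequality $\operatorname{osc}_kX\le2\|X_{V^\perp}\|+\operatorname{osc}_kX_V$ over $k$. Take expectations, use stationarity and Cauchy–Schwarz, and minimize over $V$. This yields
$$\mathbb E\operatorname{osc}_1X\le2\ell_n+\sqrt{v(h)}.\tag{9}$$
Finally, (G2), (8) and (9) give
$$w(T/n)\le2049\,\mathbb E\max_k\operatorname{osc}_kX\le2049\Big(\mathbb E\operatorname{osc}_1X+\sqrt{2v(h)\log m}\Big)\le C'\ell_n.\qquad∎$$

## 6. Proof of Theorem 3

By (H), Potter's bounds and dominated convergence,
$$\tau(R)\sim R^dg(R)\int_{|x|>1}|x|^{-\delta}dx=\frac{d\kappa}{\delta-d}\,R^dg(R).\tag{10}$$
In particular, $\tau$ is regularly varying of index $d-\delta<0$.

**Lemma 8.** *Let $\nu$ be a symmetric measure with $\nu(|x|>R)\sim\tau(R)$. For large $R$, the stationary field $S^R$ with spectral measure $1_{\{|x|>R\}}\nu$ has a continuous version, and*
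$$\mathbb E\sup_I|S^R|\le(1+o(1))\sqrt{2d\,\tau(R)\log R}.$$

*Proof.* Fix $0<\theta<\min(2,\delta-d)$. Potter's bounds give $\int_{|x|>R}|x|^\theta d\nu\le CR^\theta\tau(R)$. Hence
$$\mathbb E(S^R_s-S^R_t)^2\le C\tau(R)\,(R|s-t|)^\theta.$$
Cover $I$ by $O(R^d)$ cubes of side $1/R$. By (G3), the expected supremum of $|S^R|$ on each cube is $O(\sqrt{\tau(R)})$. Now apply (G2). ∎

Choose an integer $k_0\ge0$ such that $\mu$ has density $p$ outside $Q_0=[-4^{k_0},4^{k_0}]^d$. Let $X^{Q_0}$ be the part of the integral (2) over $Q_0$, and put
$$S_t=\int_{Q_0^c}e^{it\cdot x}\,W(dx).$$
These two fields are independent, and both are continuous by (G3). In the stationary case $X=X^{Q_0}+S$. In the other case $X=X^{Q_0}+S-S_0$.

### Lower bound

Put $R=R_n$. Let $Z$ be the stationary field with spectral density
$$q=\min(p,g(R))\,1_{Q_0^c}.$$
It is an independent summand of a copy of $S$. By Lemma 6(c), $\ell_n(X)\ge\ell_{n+1}(S)\ge\ell_{n+1}(Z)$.

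For $x\ne0$ we have $q(Rx)/g(R)\to\min(1,|x|^{-\delta})$. Dominated convergence, as in (10), gives
$$a:=\mathbb EZ_t^2\sim\kappa R^dg(R)+\tau(R).$$
Let $\lambda$ be normalized Lebesgue measure on $I$. By Plancherel's theorem, the hypothesis of Lemma 7 holds with
$$b=\frac{(2\pi)^dg(R)}{\operatorname{vol}I}=\frac{\kappa R^dg(R)}n.$$
Thus $\sigma=a-(n+1)b\sim\tau(R)$ and $\sigma^3/(a^2b)\asymp n$. Apply Lemma 7 with $n+1$ in place of $n$. Letting $n\to\infty$ and then $\varepsilon\to0$ gives
$$\ell_n\ge(1-o(1))\sqrt{2\tau(R_n)\log n}.$$

### Upper bound

We construct increasing spaces $V_R$ such that
$$\dim V_R\le(1+o(1))\frac{\kappa R^d\operatorname{vol}I}{(2\pi)^d},\qquad\phi(V_R^\perp)\le(1+o(1))\sqrt{2d\,\tau(R)\log R}.\tag{11}$$
This suffices. Indeed, apply Lemma 6(a) to the spaces $V_R$ with $R$ an integer, and take $R=\lfloor(1-\varepsilon)R_n\rfloor$. The resulting basis does not depend on $\varepsilon$, and
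$$\limsup_n\frac{r_n(e)}{\sqrt{2\tau(R_n)\log n}}\le(1-\varepsilon)^{(d-\delta)/2}.$$

The construction uses Shannon sampling, with an oversampling rate that tends to $1$ at high frequencies.

**Frequency cubes.** For each $k\ge k_0$, tile $[-4^{k+1},4^{k+1}]^d\setminus[-4^k,4^k]^d$ by cubes of side $2^k$. For such a cube $Q$, put
$$X_t^Q=\int_{Q\setminus Q_0}e^{it\cdot x}\,W(dx).$$
Take all cubes closed; their overlaps outside $Q_0$ are $\mu$-null. Then $X^{-Q}=\overline{X^Q}$, and $X^{Q_0}$ is real. Below, $Q$ ranges over all these cubes and $Q_0$. Uniformly in $Q$, we have $\mathbb E|X_z^Q|\le C(1+|z|)$.

**Sampling.** Let $Q$ have side $L=L_Q\ge1$. Let $Q'$ be the concentric cube of side $L+\sqrt L$, and put $h_Q=2\pi/(L+\sqrt L)$. Choose a smooth function $\chi$ that equals $1$ on $Q$, is supported in the interior of $Q'$, and satisfies $|\partial^\alpha\chi|\le C_\alpha L^{-|\alpha|/2}$. Put
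$$\Phi_Q(t)=\frac1{\operatorname{vol}Q'}\int\chi(x)e^{it\cdot x}dx.$$
Integration by parts gives $|\Phi_Q(t)|\le C_M(1+\sqrt L\,|t|)^{-M}$ for every $M$, uniformly in $Q$.

Expanding $\chi(x)e^{it\cdot x}$ in a Fourier series on $Q'$ yields
$$e^{it\cdot x}=\sum_{z\in h_Q\mathbb Z^d}\Phi_Q(t-z)\,e^{iz\cdot x}\qquad(x\in Q).$$
Integrating against $W$, we obtain
$$X_t^Q=\sum_{z\in h_Q\mathbb Z^d}\Phi_Q(t-z)\,X_z^Q.\tag{12}$$
For $Q_0$ in the case of stationary increments, first subtract the identity at $x=0$. The rapid decay of $\Phi_Q$ justifies the integration. It also shows that (12) converges absolutely in $L^1(\Omega;C(I))$.

Call $Q$ *active* if it meets $\{|x|\le R\}$. For active $Q$, *retain* the points $z\in h_Q\mathbb Z^d$ with
$$\operatorname{dist}(z,I)\le R^{1/16}L_Q^{-1/2}.$$
Let $V_R$ be the real span of $S_0$ and of the real and imaginary parts of all retained samples $X_z^Q$. These spaces increase with $R$.

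**Dimension.** Since $X^{-Q}=\overline{X^Q}$, the dimension of $V_R$ is at most one plus the number of retained pairs $(Q,z)$. Write $I_r$ for the $r$-neighbourhood of $I$. A cube $Q$ contributes at most $h_Q^{-d}\operatorname{vol}I_r$ pairs, where $r=R^{1/16}L_Q^{-1/2}+Ch_Q$.

For the cubes with $L_Q\ge R^{1/4}$, we have $r\to0$ uniformly. Since $I$ is compact, $\operatorname{vol}I_r\to\operatorname{vol}I$. Each such cube therefore contributes at most $(1+o(1))(2\pi)^{-d}\operatorname{vol}Q\operatorname{vol}I$ pairs. Active cubes have side $O(\sqrt R)$, so their total volume is at most $\kappa(R+C\sqrt R)^d$.

The cubes with $L_Q<R^{1/4}$ have total volume $O(R^{d/2})$. Together they contribute $O(R^{d/2+d/16})=o(R^d)$ pairs. This proves the first half of (11).

**Error.** Let $Q$ be active, let $z$ be a lattice point that is not retained, and let $t\in I$. Then $1+\sqrt{L_Q}\,|t-z|$ is at least $R^{1/16}$, and also at least $c(1+|z|)$. So the omitted terms of (12) have expected norm at most
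$$C_MR^{-M}\sum_{z\in h_Q\mathbb Z^d}(1+|z|)^{-d-1}\le C_M'R^{-M}\operatorname{vol}Q,$$
for every $M$. The sum over active cubes is $O(R^{d-M})$, which is $o(\sqrt{\tau(R)})$ for large $M$.

The inactive cubes together give a stationary field whose spectral measure is at most $1_{\{|x|>R\}}\mu$. This field is an independent summand of $S^R$, taken with $\nu=\mu$. Its expected norm is therefore at most that of $S^R$. Now (5) and Lemma 8 give the second half of (11). ∎

## 7. Proofs of Theorem 4 and Corollary 5

We replace $\mu$ by a discrete measure $\nu$ that has the same Fourier transform $\gamma$ on $[-T,T]$. Such measures are classical, going back to Carathéodory and Krein, and they underlie the expansions in [DZ, D]. What we need in addition is a sharp count of the atoms under (H) alone. It comes from a Christoffel function estimate, as in the theory of Gaussian quadrature.

Let $\mathcal P$ be the complex span of the functions $x\mapsto e^{itx}$ with $0\le t\le T$. Put
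$$K(\omega)=\sup\{|F(\omega)|^2:F\in\mathcal P,\ \|F\|_{L^2(\mu)}\le1\}.$$
The function $K$ is even and positive.

Fix an even Schwartz function $\psi$ with $0\le\psi\le\psi(0)=1$ whose Fourier transform is supported in $[-1,1]$. Write $\psi_\varepsilon(x)=\psi(\varepsilon x)$.

**Step 1: $K$ is finite and continuous, and**
$$\limsup_{\omega\to\infty}g(\omega)K(\omega)\le\frac T{2\pi}.\tag{13}$$

Choose $A$ such that $\mu$ has density $p(x)\ge|x|^{-\delta-1}$ on $|x|>A$. If $G\in L^2(\mathbb R)$ has Fourier transform supported in a bounded interval $J$, then
$$\|G\|_\infty^2\le\frac{|J|}{2\pi}\|G\|_2^2,\qquad\|G'\|_\infty\le C_J\|G\|_2,\qquad\|G\|_2^2\le C_{J,A}\int_{|x|>A}|G|^2.\tag{14}$$
The first two bounds follow from Cauchy–Schwarz. For the third, restriction to $[-A,A]$ is a compact operator on this space, so it attains its norm. That norm is less than $1$ because $G$ is analytic.

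Let $F\in\mathcal P$ with $\|F\|_{L^2(\mu)}\le1$. We have $\psi_\varepsilon^2\le C_\varepsilon p$ on $|x|>A$. So (14) bounds $F\psi_\varepsilon$ and its derivative, uniformly in $F$. On any given compact set, $\psi_\varepsilon\ge1/2$ for small $\varepsilon$. Hence these functions $F$ are locally uniformly bounded and equi-Lipschitz. It follows that $K$ is finite and continuous.

Now apply the first bound in (14) to $F(x)\psi_\varepsilon(x-\omega)$:
$$g(\omega)|F(\omega)|^2\le\frac{T+2\varepsilon}{2\pi}\int|F(x)|^2\,g(\omega)\,\psi_\varepsilon(x-\omega)^2\,dx.$$
As $\omega\to\infty$, the integral over $[-A,A]$ tends to $0$ uniformly in $F$. Moreover,
$$g(\omega)\,\psi_\varepsilon(x-\omega)^2\le(1+o(1))\,p(x)\qquad\text{uniformly in }|x|>A.$$
For $|x-\omega|\le\sqrt\omega$ this follows from (H). For the other $x$, we have $1/p(x)\le(2|x-\omega|^2)^{\delta+1}$, and it follows from the rapid decay of $\psi_\varepsilon$. Letting $\omega\to\infty$ and then $\varepsilon\to0$ proves (13).

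**Step 2: the discrete measure and the basis.**

Let $N$ be a power of $2$ and put $h=T/N$. The variables $X_0,X_h,\dots,X_{Nh}$ are linearly independent, since $\mu$ has a nonzero absolutely continuous part. The isometry $X_{kh}\mapsto X_{(k+1)h}$, for $0\le k<N$, extends to an orthogonal operator on their real span.

The spectral theorem for this operator and the vector $X_0$ gives a measure $\nu_N$ on $(-\pi/h,\pi/h]$. It is supported on at most $N+1$ points, is symmetric apart from a possible atom at $\pi/h$, and satisfies
$$\int e^{ikhx}\,d\nu_N=\gamma(kh)\qquad(|k|\le N).$$
Consequently, the $(N+1)$-dimensional space $\operatorname{span}\{e^{ikhx}:0\le k\le N\}\subset L^2(\mu)$ embeds isometrically in $L^2(\nu_N)$. By dimension, the embedding is onto. Taking the preimage of the indicator of an atom $\omega$, we get
$$\nu_N\{\omega\}\,K(\omega)\ge1.\tag{15}$$

The measures $\nu_N$ are tight. To see this, let $m\le N$ be a power of $2$. For $0<|x|\le\pi/h$, the average of $e^{ikhx}$ over $0\le k<N/m$ has modulus at most $\pi m/(T|x|)$. Hence
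$$\nu_N(|x|>2\pi m/T)\le2\max_{0\le t\le T/m}(\gamma(0)-\gamma(t)).$$

Let $\nu$ be a subsequential weak limit. It is symmetric. Its Fourier transform equals $\gamma$ at the dyadic points of $[-T,T]$, and hence on all of $[-T,T]$.

By (15) and Step 1, the number of atoms of $\nu_N$ in any bounded interval is bounded in $N$. So $\nu$ has locally finite support. Each of its atoms is a limit of atoms of the measures $\nu_N$. The portmanteau theorem and the continuity of $K$ then show that (15) also holds for $\nu$. The reverse inequality holds because $L^2(\mu)$ and $L^2(\nu)$ induce the same norm on $\mathcal P$. Thus
$$\nu\{\omega\}\,K(\omega)=1\qquad\text{at every atom of }\nu.\tag{16}$$

Let $\omega_j$ be the nonnegative atoms in increasing order, and put $b_j=\nu(\{\omega_j,-\omega_j\})$. Then $\gamma(s-t)=\sum b_j\cos\omega_j(s-t)$ on $[0,T]^2$. So (3) is admissible, and is a Parseval frame of $H$.

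In $L^2(\nu)$, the projection of $1_{\{\omega\}}$ onto the closure of $\mathcal P$ has squared norm $\nu\{\omega\}^2K(\omega)$. By (16), this equals the squared norm of $1_{\{\omega\}}$ itself. Hence $\mathcal P$ is dense in $L^2(\nu)$.

A linear relation among the functions (3) with square-summable coefficients can be written as $\int e^{itx}G\,d\nu=0$ on $[0,T]$, for some $G\in L^2(\nu)$. By density, $G=0$ and the relation is trivial. A Parseval frame with no nontrivial such relation is an orthonormal basis.

**Step 3: $\nu(|x|>R)\sim\tau(R)$.**

Let $\zeta$ be the probability density proportional to $\psi_T$. Its Fourier transform vanishes outside $[-T,T]$, so $\nu*\zeta=\mu*\zeta$. Put $\Psi(r)=\int_{|x|>r}\zeta$. Evaluating both convolutions on $\{|x|>R-r\}$ gives
$$(1-\Psi(r))\,\nu(|x|>R)\le\mu(|x|>R-2r)+\gamma(0)\Psi(r).$$
The same inequality holds with $\mu$ and $\nu$ exchanged and $R$ replaced by $R+2r$. Take $r=\sqrt R$. The claim follows because $\Psi$ decays faster than every power and $\tau$ is regularly varying.

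**Step 4: counting the atoms.**

Let $\mathcal N(R)$ be the number of atoms of $\nu$ in $[-R,R]$. This is also the number of basis functions of frequency at most $R$. Fix $s>1$. By Step 3 and (H),
$$\nu(R<|x|\le sR)\sim\mu(R<|x|\le sR)\le(1+o(1))\,2(s-1)Rg(R).$$
With (13) and (16), this gives
$$\mathcal N(sR)-\mathcal N(R)=\int_{R<|x|\le sR}K\,d\nu\le(1+o(1))\,s^\delta(s-1)\frac{TR}\pi.$$
Sum over a geometric progression of radii, and then let $s\downarrow1$. We obtain $\mathcal N(R)\le(1+o(1))TR/\pi$.

By Step 3 and Lemma 8,
$$r_{\mathcal N(R)}(e)\le(1+o(1))\sqrt{2\tau(R)\log R}.\tag{17}$$
Here $R_n=\pi n/T$, so $\mathcal N((1-\varepsilon)R_n)\le n$ for large $n$. Letting $\varepsilon\to0$ and using Theorem 3, we conclude that $r_n(e)\sim\ell_n$.

Finally, suppose that $\mathcal N(R)\le(1-\varepsilon)TR/\pi$ for arbitrarily large $R$. Then (17) would contradict the lower bound of Theorem 3. So $\mathcal N(R)\sim TR/\pi$, which means $\omega_j\sim2\pi j/T$. ∎

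**Proof of Corollary 5.** Let $\nu$ have mass $\beta_0$ at $0$ and mass $\beta_j/2$ at $\pm2\pi j/P$. By admissibility, its Fourier transform equals $\gamma$ on $[-T,T]$. So Step 3 applies to it. Also, by (H) and the rapid decay of $\zeta$,
$$\tfrac12\beta_j\,\zeta(0)\le(\nu*\zeta)(2\pi j/P)=(\mu*\zeta)(2\pi j/P)=O(g(j)).$$

For $n=2j+1$, the remainder of the series is stationary, with variance
$$a\sim\tau(2\pi j/P)\sim(P/T)^{\delta-1}\tau(R_n).$$
Lemma 8 gives $r_n(f)\le(1+o(1))\sqrt{2a\log n}$.

By Bessel's inequality, the remainder satisfies the hypothesis of Lemma 7 for any $b\ge(P/T)\sup_{i>j}\beta_i$. By (10) we may take $b\asymp a/n$. Lemma 7, applied with no terms removed, gives the matching lower bound. Even values of $n$ follow by monotonicity. ∎
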